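\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}
\newenvironment{exam}{\begin{ex}\rm}{\end{ex}}
\newenvironment{proof}{\par\noindent\textit{Proof.}}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Abel's theorem and integrable metrics\\ with integrals of arbitrarily high order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Intersection divisors of plane curves generate canonical transformations. They have been used to construct natural Hamiltonians with two degrees of freedom and integrals of motion of order at most six. We remove both restrictions. For every $N\geq3$ we obtain an explicit $N$-dimensional metric with commuting integrals of orders $2,4,\ldots,2N$, and we prove that they freely generate all the integrals polynomial in momenta, even locally. We prove the same for a new three-dimensional system with a polynomial potential.
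\end{abstract}

\section{Introduction}

Abel's theorem \cite{ab} concerns the points at which a plane curve is cut by a moving curve. Each point is a complicated algebraic function of the parameters, but sums of differentials over all the points are elementary. Jacobi's method \cite{jac} turns any set of canonical variables into integrable systems, by imposing one relation on each conjugate pair. Tsiganov \cite{ts17,ts19} joined the two ideas. One half of an intersection divisor gives the original variables on the phase space, and the other half is substituted into separated relations.

\begin{exam}
In \cite[Section 3]{ts19} the points $(u_i,u_ip_{u_i})$, $i=1,2$, lie on the cubic $y^2=x^3+ax+b$. The parabola through these points and the origin meets the cubic at two more points $(v_j,-v_jp_{v_j})$. The variables $v_j,p_{v_j}$ are canonical, so the functions $F_j=v_jp_{v_j}^2-v_j^2$ commute. In the original variables
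\[
F_1+F_2=\frac{u_1(2u_1+u_2)p_{u_1}^2}{u_1-u_2}+\frac{u_2(u_1+2u_2)p_{u_2}^2}{u_2-u_1}-2u_1^2-3u_1u_2-2u_2^2
\]
is a natural Hamiltonian with position-dependent mass, and $(F_1-F_2)^2$ is a quartic polynomial in momenta.
\end{exam}

Further systems of this kind, with integrals of third, fourth and sixth order, are given in \cite{ts17,ts17d,pt21,ts22}. These examples have two degrees of freedom. Integrals of lower order are excluded there by solving the equations for their coefficients order by order. In \cite{ts22} one of the transformations is extended to spheres of any dimension, and two problems are named as the main obstacles. The first is to find non-point transformations that keep the Hamiltonian quadratic. The second is to find integrals that are polynomial in the new momenta.

Natural systems with integrals of high order are known from other sources, such as the Toda and Calogero systems and Kiyohara's metrics \cite{kiy}. Our aim is to reach every dimension and arbitrarily high order with Abel's theorem, and to determine all the polynomial integrals of the resulting systems.

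By a \emph{local integral} we mean a polynomial in momenta that commutes with the Hamiltonian over some connected open set on which the metric is nondegenerate. Its coefficients are holomorphic, or just smooth in the real case.

Let $q_k,p_k$, $k=1,\ldots,N$, be canonical coordinates. Put $q_0=1$, $q_k=0$ for $k>N$, and
\[
\langle l,m\rangle=-\langle m,l\rangle=\sum_{i=m}^{l-1}q_i\,q_{l+m-1-i}\,,\qquad l\geq m\geq0\,.
\]

\par\noindent
\textbf{Main theorem:} \textit{Let $N\geq3$, $4a^3+27b^2\neq0$, $p_0=-\sum_{k=1}^Nq_kp_k$ and
\begin{equation}\label{T}
T=\sum_{k=1}^N\sum_{l=0}^N k\Bigl(\langle l,k+2\rangle+a\langle l,k\rangle+b\langle l,k-1\rangle\Bigr)p_kp_l\,.
\end{equation}
\begin{enumerate}
\item The form $T$ is nondegenerate for generic $q$. For real $a,b$ it is positive definite on a nonempty open subset of $\mathbb R^N$.
\item There are independent commuting polynomials $T_1=T,T_2,\ldots,T_N$ in $q,p$ of orders $2,4,\ldots,2N$ in momenta.
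\item Every local integral of $T$ is a polynomial in $T_1,\ldots,T_N$.
\end{enumerate}
Statements 2 and 3 persist under a deformation of $T$ with four parameters by terms of order at most one in momenta.}
\par\medskip

Thus the metric has no Killing vectors and no quadratic integrals other than $T$. In particular, it is not of St\"ackel type. Any $N$ independent polynomial integrals include one of order at least $2N$. The theorem is proved in Section 3, where the cubic of Example 1 is replaced by a rational curve. In Section 4 we keep a hyperelliptic curve and obtain a three-dimensional analogue of Example 1, with a potential and with integrals of orders $2,4,6$.

Several ingredients are known. The vanishing of traces of forms over intersection cycles is a classical version of Abel's theorem \cite{gr76}, and canonical maps defined by divisor arithmetic are studied in \cite{kv02}. The undeformed transformation of Section 3 turns out to be Mukai's elementary transformation of $T^*\mathbb{CP}^N$ \cite{muk}, a projective form of the exchange of coordinates and momenta recalled in \cite{ts22}. In the separated variables $T$ is the flat kinetic energy of the elliptic $BC_N$ model, which is known to be quadratic in the generators of $sl(N+1)$ \cite{ggr}; see also \cite{st}. To our knowledge the metric (\ref{T}), the system of Section 4 and the description of their local integrals are new.

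\section{Abel's sums and canonical transformations}

\subsection{Residual divisors}
Let $\Phi(x,y)$ be a polynomial such that $\Phi(x,A(x))$ has degree $2N$ for a generic polynomial $A$ of degree $N-1$. Consider two movable curves
\[
X:\quad \Phi(x,y)+h(x)=0\,,\qquad Y:\quad y=A(x)\,,\qquad \deg h,\ \deg A\leq N-1\,.
\]
The abscissas of their intersection points are the roots of the Abel polynomial
\[
\psi(x)=\Phi\bigl(x,A(x)\bigr)+h(x)\,.
\]
For generic $A$ and $h$ it has $2N$ simple roots, because the constant term of $h$ is free.

By Lagrange interpolation, exactly one pair $X,Y$ passes through $N$ points $(u_i,p_{u_i})$ with distinct abscissas. Then
\begin{equation}\label{UW}
\psi=UW\,,\qquad U=\prod_{i=1}^N(x-u_i)=\sum_{k=0}^Nq_kx^{N-k}\,.
\end{equation}
We denote the roots of $W$ by $v_1,\ldots,v_N$ and put
\begin{equation}\label{pv}
p_{v_j}=-A(v_j)\,.
\end{equation}
Any $N$ of the $2N$ intersection points determine $X$ and $Y$. Hence passing to the residual points is a birational involution of the $N$-th symmetric power of the plane.

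Let $\delta A$ and $\delta h$ be the differentials of $A$ and $h$ with respect to their coefficients. At an intersection point $(x_r,y_r)$ we have
\[
dy_r=\delta A(x_r)+A'(x_r)\,dx_r\,,\qquad dx_r=-\frac{(\delta h+\Phi_y\,\delta A)(x_r)}{\psi'(x_r)}\,.
\]
This gives Abel's sum
\[
\sum_{r=1}^{2N}dy_r\wedge dx_r=-\sum_{r=1}^{2N}\frac{(\delta A\wedge\delta h)(x_r)}{\psi'(x_r)}=0\,.
\]
It vanishes by the residue theorem, since $\delta A\wedge\delta h$ has degree at most $2N-2$ in $x$. In view of the sign in (\ref{pv}), we have proved the following statement.

\begin{prop}\label{p-can}
The map $\rho:(u,p_u)\mapsto(v,p_v)$ is a birational canonical transformation of the $N$-th symmetric power of the plane.
\end{prop}

The transformation of Example 1 is the case $N=2$, $\Phi=x^3-x^2y^2$. Below we use the coefficients $q_1,\ldots,q_N$ of $U$ as coordinates. Their momenta are defined by $\sum p_k\,dq_k=\sum p_{u_i}du_i$.

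\subsection{Continuation of local integrals}
Let $Q$ be $\mathbb C^N$ or $\mathbb{CP}^N$, and let $H=T+V$ be a holomorphic natural Hamiltonian on $T^*Q$. Suppose that the quadratic form $T$ is nondegenerate outside an algebraic hypersurface $D$. We call an irreducible hypersurface $\Sigma\subset Q$ \emph{invariant} if the Hamiltonian vector field is tangent to $T^*Q|_\Sigma$.

We use the finite type property of the Killing equation \cite{wolf,km16}. Let $I_k$ be homogeneous of order $k$ in momenta. Differentiating $\{T,I_k\}$ up to $k$ times, one expresses all derivatives of order $k+1$ of the coefficients of $I_k$ linearly through their lower derivatives and the derivatives of $\{T,I_k\}$. The coefficients of these expressions are polynomials in the metric, its inverse and its derivatives.

The homogeneous parts of a local integral satisfy $\{T,I_k\}=-\{V,I_{k+2}\}$. So the $k$-jets of all the $I_k$ together obey a closed linear first order system with holomorphic coefficients on $Q\setminus D$. Consequently a local integral is analytic and can be continued along every path in $Q\setminus D$.

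\begin{prop}\label{p-ext}
If no component of $D$ is invariant, then every local integral extends to a holomorphic function on $T^*Q$ which is polynomial in momenta.
\end{prop}
\begin{proof}
Let $\Sigma$ be a component of $D$. Over a generic point of $\Sigma$ there is a covector at which the flow is transversal to $Z=T^*Q|_\Sigma$. Near this covector choose coordinates $(\tau,w)$ on a polydisc such that $Z=\{\tau=0\}$ and the vector field is $\partial_\tau$.

Every branch of the integral is annihilated by $\partial_\tau$. It is therefore a function of $w$ alone, single-valued and holomorphic on the whole polydisc. The coefficients of the integral are recovered by interpolation from its values at finitely many nearby covectors. Thus every branch has trivial monodromy around $\Sigma$ and is holomorphic at the generic points of $\Sigma$.

Since $Q$ is simply connected, the loops around the components of $D$ normally generate $\pi_1(Q\setminus D)$. So the coefficients are single-valued and holomorphic outside a set of codimension two, and Hartogs' theorem completes the proof.
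\end{proof}

\section{Abel's sums on rational curves}

\subsection{Construction of integrable systems with $N$ degrees of freedom}
Fix a constant $t$ and take $\Phi=tx^N-x^{N+1}y$. The curve $X$ is then rational, and
\[
\psi=h+tx^N-x^{N+1}A\,.
\]
We write $[x^N]$ for the coefficient of $x^N$. For any root $r$ of $\psi=\sum\psi_kx^k$,
\begin{equation}\label{root}
[x^N]\frac{\psi(x)}{x-r}=\sum_{k>N}\psi_kr^{k-N-1}=-A(r)\,.
\end{equation}
Taking $r=u_i$ and using $dU=-\sum U\,du_i/(x-u_i)$, we get $\sum p_{u_i}du_i=[x^N](W\,dU)$. Together with $[x^N](UW)=t$, this shows that the coefficients of $W$ are the momenta:
\begin{equation}\label{W}
W=\sum_{k=0}^Np_kx^k\,,\qquad p_0=t-\sum_{k=1}^Nq_kp_k\,.
\end{equation}

Let $\xi$ be the linear functional on polynomials of degree at most $N$ given by $\xi(x^k)=q_k$, that is, $\xi(\phi)=[x^N](U\phi)$. Taking $r=v_j$ in (\ref{root}), we obtain
\[
\xi(W)=t\,,\qquad p_{v_j}=\xi(W_j)\,,\qquad\mbox{where}\quad W_j=\frac{W}{x-v_j}\,.
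\]
Since $xW_j=v_jW_j+W$, the three functions
\[
s_0=p_{v_j}\,,\qquad s_1=v_jp_{v_j}\,,\qquad s_2=v_j^2p_{v_j}+tv_j
\]
are equal to $\xi(W_j)$, $\xi(v_jW_j)$ and $\xi(xv_jW_j)$, respectively.

The coefficient of $x^l$ in $W_j$ can be written in two ways:
\[
\sum_{k>l}p_kv_j^{k-l-1}=-\sum_{k\leq l}p_kv_j^{k-l-1}\,.
\]
We use the first expression for $|v_j|\leq1$ and the second for $|v_j|\geq1$. They show that all coefficients of $W_j$ and $v_jW_j$ are bounded by $\sum|p_k|$. Therefore
\begin{equation}\label{bound}
|s_0|,\ |s_1|,\ |s_2|\ \leq\ \sum_{k=0}^N|q_k|\cdot\sum_{k=0}^N|p_k|\,,
\end{equation}
even when roots of $W$ collide or go to infinity.

Now we apply Jacobi's method. For each $j$ put
\[
F_j=s_1s_2+a\,s_0s_1+b\,s_0^2+\beta_0s_0+\beta_1s_1+\beta_2s_2\,,
\]
and define $H_1,\ldots,H_N$ by
\begin{equation}\label{Hk}
\prod_{j=1}^N(\lambda+F_j)=\lambda^N+H_1\lambda^{N-1}+\cdots+H_N\,.
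\end{equation}
By Proposition \ref{p-can} the $F_j$ depend on different canonical pairs, so the $H_k$ are independent and commute.

Each $H_k$ is a rational function of $q,p,t,\beta$. By (\ref{bound}) it is locally bounded, hence a polynomial. It is homogeneous of degree $2k$ in $(p,t,\beta)$. Its part of order $2k$ in momenta is thus its value $T_k$ at $t=\beta=0$, where
\begin{equation}\label{F0}
F_j=P(v_j)\,p_{v_j}^2\,,\qquad P(x)=x^3+ax+b\,.
\end{equation}

\begin{prop}\label{p-int}
For all $a,b,t,\beta_0,\beta_1,\beta_2$ the functions $H_k$ are commuting polynomials in $q,p$ of order $2k$ in momenta. Their leading parts $T_1,\ldots,T_N$ are independent and commute.
\end{prop}

\subsection{The metric}
Let $t=\beta=0$. For any polynomial $P$ of degree at most three, the second divided difference
\[
\frac{P(x)}{(x-z)(x-v)}+\frac{P(z)}{(z-x)(z-v)}+\frac{P(v)}{(v-x)(v-z)}
\]
is a polynomial of degree at most one in $x,z,v$. We put $v=v_j$, sum over $j$ and multiply by $W(x)W(z)$. The result is
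\begin{equation}\label{kernel}
\sum_jP(v_j)W_j(x)W_j(z)=\frac{P(z)W'(z)W(x)-P(x)W'(x)W(z)}{x-z}+\ell\,W(x)W(z)\,,
\end{equation}
where $\ell$ has degree at most one in $x,z$.

Extend $\xi$ by $\xi(x^k)=0$ for $k>N$, and apply it to (\ref{kernel}) in both variables. The left side gives $T_1$. The last term gives zero, because $\xi(W)=0$. The polynomial $(x^lz^m-x^mz^l)/(x-z)$ gives $\langle l,m\rangle$. Hence $T_1$ is the Hamiltonian (\ref{T}).

To find a region where $T$ is definite, we first replace $P$ by $1$ and take for $q_k$ the moments of a Gaussian:
\[
\xi(\phi)=\int\phi\,\gamma\,dx\,,\qquad \gamma(x)=(2\pi)^{-1/2}e^{-x^2/2}\,.
\]
For a real polynomial $W\neq0$ with $\xi(W)=0$ put $\varphi=W\gamma$. Then $\int\varphi\,dx=0$ and $W'\gamma=\varphi'+x\varphi$. The function $C(s)=\int\varphi(z+s)\varphi(z)\,dz$ is even and decays rapidly. From (\ref{kernel}),
\begin{align}
\sum_j\xi(W_j)^2&=\iint\frac{\varphi'(z)\varphi(x)-\varphi'(x)\varphi(z)}{x-z}\,dx\,dz=-2\int\frac{C'(s)}{s}\,ds\nonumber\\
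&=2\int\frac{C(0)-C(s)}{s^2}\,ds=\iint\left(\frac{\varphi(x)-\varphi(z)}{x-z}\right)^2dx\,dz>0\,.\label{pos}
\end{align}

Now return to the cubic $P$, choose $x_0$ with $P(x_0)\neq0$, and take
\[
q_k=\int(x_0+\varepsilon x)^k\gamma(x)\,dx\,.
\]
After the substitution $x\to x_0+\varepsilon x$ in $W$, the form $\varepsilon^2T$ becomes the form associated with the standard Gaussian and the polynomial $P(x_0+\varepsilon x)$. By (\ref{kernel}) this form depends linearly on the polynomial. As $\varepsilon\to0$ it tends to $P(x_0)$ times the definite form (\ref{pos}). For real $a,b$ we can choose a real $x_0$ with $P(x_0)>0$.

\begin{prop}\label{p-met}
The leading part of $H_1$ is the form $T$ given by (\ref{T}). It is nondegenerate for generic $q$. For real $a,b$ it defines a Riemannian metric near the moments of any sufficiently narrow Gaussian centred at a point where $P>0$.
\end{prop}

\subsection{Complete list of local integrals}
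Let $N\geq3$, $4a^3+27b^2\neq0$, and for the moment $t=\beta=0$. We regard $\xi$ as a point of $Q=\mathbb{CP}^N$. Then $T^*Q$ consists of the pairs $(\xi,W)$ with $\xi\neq0$ and $\xi(W)=0$, modulo $(\xi,W)\sim(c\xi,c^{-1}W)$. The estimate (\ref{bound}) does not use $q_0=1$, so all the $T_k$ are holomorphic on $T^*Q$. We write $W^\perp$ for the hyperplane $\{\xi:\xi(W)=0\}$.

\paragraph{Uniformization.}
Let $E$ be the elliptic curve $y^2=P(x)$. Take a point $\theta=((v_1,y_1),\ldots,(v_N,y_N))$ of $E^N$ with distinct finite $v_j$ and $y_j\neq0$, and put $W=\prod(x-v_j)$. The $W_j$ form a basis of the polynomials of degree at most $N-1$. Hence
\begin{equation}\label{eta}
\xi\mapsto\eta=(\eta_1,\ldots,\eta_N)\,,\qquad \eta_j=y_j\,\xi(W_j)\,,
\end{equation}
is a linear isomorphism from $W^\perp$ to $\mathbb C^N$.

In this way an open subset of $E^N\times\mathbb C^N$ covers an open subset of $T^*Q$. The covering group $G$ consists of the permutations and sign changes. The momentum $\eta_j$ is conjugate to $\int dv_j/y_j$, and $F_j=\eta_j^2$. So the flow of $T$ preserves $\eta$ and translates $E^N$ with velocity $2\eta$.

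The variety $E^N$ has countably many abelian subvarieties. Therefore, for $\eta$ outside a countable union of proper subspaces, every orbit is Zariski dense in $E^N$. This has two consequences.
\begin{enumerate}
\item[(i)] A rational first integral on $E^N\times\mathbb C^N$ depends only on $\eta$.
\item[(ii)] An irreducible algebraic hypersurface in $E^N\times\mathbb C^N$ preserved by the flow cannot dominate $\mathbb C^N$. It is thus the product of $E^N$ and a hypersurface in $\mathbb C^N$.
\end{enumerate}

\paragraph{There are no invariant hypersurfaces in $Q$.}
Suppose that $\Sigma=\{\sigma(\xi)=0\}$ is invariant, where $\sigma$ is an irreducible homogeneous polynomial. Apply (ii) to the components of the preimage of $T^*Q|_\Sigma$. We get a square-free homogeneous polynomial $R(\eta)$, independent of $\theta$ and with a $G$-invariant zero set, such that on $W^\perp$
\[
\sigma(\xi)=0\quad\Longleftrightarrow\quad R(\eta)=0\,.
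\]
Since $\dim\Sigma\geq2$, Bertini's theorem shows that the restriction of $\sigma$ to a generic $W^\perp$ is irreducible. So $R$ is irreducible, and for generic $\theta$
\begin{equation}\label{sR}
\sigma(\xi)=\kappa(\theta)\,R(\eta)\qquad\mbox{on }W^\perp\,.
\end{equation}
The polynomial $R$ is not divisible by $\eta_1-\eta_2$, since it is irreducible and the hyperplane $\eta_1=\eta_2$ is not $G$-invariant.

Let $\theta$ tend, through generic values, to a point at which $(v_1,y_1)=(v_2,y_2)=(v,y)$. We keep $v,v_3,\ldots,v_N$ finite, distinct and different from the roots of $P$. The limit polynomial is
\[
W^*=(x-v)^2\prod_{j\geq3}(x-v_j)\,.
\]
The polynomials $W^*_1=W^*_2,\ W^*_3,\ldots,W^*_N$ and $W^*$ are linearly independent. Hence the limit of (\ref{eta}) maps $W^{*\perp}$ onto the hyperplane $\eta_1=\eta_2$, on which $R$ does not vanish identically. It follows that $\kappa$ has a finite limit and that (\ref{sR}) remains valid on $W^{*\perp}$.

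Let $e_v$ be the functional of evaluation at $v$. All the polynomials just listed vanish at $v$, so $e_v$ lies in $W^{*\perp}$ and is mapped to $\eta=0$. By (\ref{sR}), the derivative of $\sigma$ in the direction $e_v$ vanishes on $W^{*\perp}$.

As $N\geq3$, varying $v_3$ produces infinitely many such hyperplanes, so this derivative vanishes identically. The functionals $e_v$ with $P(v)\neq0$ span the whole space. Thus $\sigma$ is constant, which is a contradiction.

\paragraph{Local integrals.}
Let $I$ be a local integral of $T$ that is homogeneous in momenta. By Proposition \ref{p-ext} it extends to a holomorphic symmetric tensor on $\mathbb{CP}^N$, and such a tensor is algebraic. By (i), $I$ is a function of $\eta$ alone.

For fixed $\theta$ this function is holomorphic on $W^\perp\setminus\{0\}$ and homogeneous. So it is a polynomial in $\eta$. It is also $G$-invariant. Hence it is a polynomial in the elementary symmetric functions of the $\eta_j^2$, which are $T_1,\ldots,T_N$.

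Finally, let $t$ and $\beta$ be arbitrary, and let $I$ be a local integral of $H_1$. Its leading part commutes with $T$, so it equals $J(T_1,\ldots,T_N)$ for a weighted homogeneous polynomial $J$. Then $I-J(H_1,\ldots,H_N)$ is a local integral of lower order, and we conclude by induction.

\begin{prop}\label{p-all}
Let $N\geq3$ and $4a^3+27b^2\neq0$. For all $t$ and $\beta$, the local integrals of $H_1$ are exactly the polynomials in $H_1,\ldots,H_N$.
\end{prop}

Propositions \ref{p-int}--\ref{p-all} prove the main theorem. The $T_k$ are algebraically independent, so the order of $J(H_1,\ldots,H_N)$ in momenta equals the degree of $J$ when $H_k$ has weight $2k$. In particular, an integral of order less than $2k$ depends only on $H_1,\ldots,H_{k-1}$.

\section{Abel's sums on hyperelliptic curves}

\subsection{Natural Hamiltonian with three degrees of freedom}
Now we return to the curves of Example 1 and add a third pair of points. Let $N=3$ and
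\[
\Phi=x^2\bigl(f(x)-y^2\bigr)\,,\qquad f(x)=f_4x^4+f_3x^3+f_2x^2+f_1x\,.
\]
From $p_{u_i}=\sum_kp_k\,\partial q_k/\partial u_i$ we find
\[
A=-p_1-p_2(x+q_1)-p_3(x^2+q_1x+q_2)\,.
\]
The factorization (\ref{UW}) reads
\begin{equation}\label{UW3}
x^2(f-A^2)+h=UW\,.
\end{equation}
So $W=\sum w_kx^k$ and $-h=-\sum h_kx^k$ are the quotient and the remainder of $x^2(f-A^2)$ on division by $U$. Their coefficients are polynomials in $q,p$. The division gives $w_3=f_4-p_3^2$ and
\begin{align*}
w_2&=f_3-f_4q_1-2p_2p_3-q_1p_3^2\,,\\
w_1&=f_2-f_3q_1+f_4(q_1^2-q_2)-p_2^2-2p_1p_3-2q_1p_2p_3-q_2p_3^2\,,\\
w_0&=f_1-f_2q_1+f_3(q_1^2-q_2)-f_4(q_1^3-2q_1q_2+q_3)-2p_1p_2-q_1p_2^2+q_3p_3^2\,.
\end{align*}

In the residual variables we take three identical uncoupled oscillators. By (\ref{UW3}) their energies have two expressions,
\begin{equation}\label{F3}
F_j=p_{v_j}^2-f(v_j)=A(v_j)^2-f(v_j)\qquad\mbox{and}\qquad F_j=\frac{h(v_j)}{v_j^2}\,.
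\end{equation}
The first is locally bounded on the phase space when $|v_j|\leq1$. The second is locally bounded when $|v_j|\geq1$, because $\deg h\leq2$.

Define $H_1,H_2,H_3$ by (\ref{Hk}). As before, they commute and are polynomials in $q$, $p$ and the $f_k$. If $p$ has weight one and the $f_k$ have weight two, then $H_k$ is homogeneous of degree $2k$. The leading parts $T_k$ of the $H_k$ are therefore their values at $f=0$. These are independent, since Proposition \ref{p-can} also applies at $f=0$.

To compute $H_1$ we use
\[
\sum v_j^{-1}=-\frac{w_1}{w_0}\,,\qquad \sum v_j^{-2}=\frac{w_1^2}{w_0^2}-\frac{2w_2}{w_0}
\]
and the three lowest coefficients of (\ref{UW3}):
\[
h_0=q_3w_0\,,\qquad h_1=q_3w_1+q_2w_0\,,\qquad h_2=q_3w_2+q_2w_1+q_1w_0+A(0)^2\,.
\]
The second expression in (\ref{F3}) then yields
\[
H_1=3h_2-q_2w_1-2q_3w_2=3A(0)^2+3q_1w_0+2q_2w_1+q_3w_2\,.
\]
Thus $H_1=T+V$, where now
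\begin{equation}\label{H3}
\begin{aligned}
T={}&3p_1^2-2q_2p_2^2+(q_2^2+2q_1q_3)p_3^2+2q_2p_1p_3+2(q_1q_2-q_3)p_2p_3\,,\\
V={}&3f_1q_1+f_2(2q_2-3q_1^2)+f_3(3q_1^3-5q_1q_2+q_3)\\
&-f_4(3q_1^4-8q_1^2q_2+2q_2^2+4q_1q_3)\,.
\end{aligned}
\end{equation}
The leading principal minors of $T$ are $3$, $-6q_2$ and $-\sigma$, with
\[
\sigma=4q_2^3+3(q_1q_2+q_3)^2\,.
\]

\begin{prop}
The natural Hamiltonian (\ref{H3}) is integrable, with commuting polynomial integrals of orders $2$, $4$ and $6$ in momenta. Its kinetic energy is positive definite in the real domain $\sigma<0$.
\end{prop}

For $N>3$ the function $h(v)/v^2$ is unbounded at infinity, and the argument above breaks down. This is why a rational curve was used in Section 3.

\subsection{Complete list of local integrals}
Suppose that $f$ has degree three or four and that $f'$ has a simple root.

The polynomial $\sigma$ is irreducible. The coefficient of $p_1$ in its derivative along the flow is
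\[
2\left(3\frac{\partial\sigma}{\partial q_1}+q_2\frac{\partial\sigma}{\partial q_3}\right)=48\,q_2(q_1q_2+q_3)\,,
\]
which is not divisible by $\sigma$. So $\{\sigma=0\}$ is not invariant. By Proposition \ref{p-ext}, a local integral $I$ of order $d$ extends holomorphically to $\mathbb C^6$.

The map $\rho^{-1}$ is regular on the set $\mathcal V$ of ordered triples $(v_j,p_{v_j})$ for which the $v_j$ are distinct and $\deg\psi=6$. We regard $I$ as a function on $\mathcal V$. For generic $c$, the level set $F_j=c_j$, $j=1,2,3$, is a Zariski open subset of $E_1\times E_2\times E_3$, where $E_j$ is the elliptic curve $y^2=f(x)+c_j$. On it the flow of $H_1$ is a translation with nonzero velocity on each factor.

For some value of $c_1$ the polynomial $f+c_1$ has a double root and no triple root. The modular invariant of $E_1$ has a pole there, so it is not constant. Hence the curves $E_j$ are pairwise non-isogenous for $c$ outside a countable union of hypersurfaces. For such $c$ the only abelian subvarieties of the product are the subproducts, and all orbits are Zariski dense.

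The flow is then generically transversal to every divisor in $E_1\times E_2\times E_3$. As in the proof of Proposition \ref{p-ext}, $I$ extends holomorphically to this compact variety, and so it is constant there. By continuity, $I$ is a holomorphic function of $F_1,F_2,F_3$ outside the critical values.

Every level set in $\mathcal V$ contains a point with all $p_{v_j}\neq0$. To see this, take $v_2$ close to $v_1$, and choose the signs so that $p_{v_2}$ is not close to $p_{v_1}$. The leading coefficient of $A$ is then large, which ensures $\deg\psi=6$. At such a point the map $(F_1,F_2,F_3)$ is a submersion. Thus $I$ is an entire symmetric function of the $F_j$, that is,
\[
I=J(H_1,H_2,H_3)\qquad\mbox{with $J$ entire.}
\]

It remains to show that $J$ is a polynomial. Take a small ball around a point of the phase space at which $(T_1,T_2,T_3)$ is a submersion. As $\lambda\to\infty$ in $\mathbb C$, the functions $\lambda^{-2k}H_k(q,\lambda p)$ tend to $T_k$ uniformly on this ball. So for large $|\lambda|$ the image of the ball under these functions contains a fixed polydisc $\Omega$, and
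\[
\bigl|J(\lambda^2z_1,\lambda^4z_2,\lambda^6z_3)\bigr|\leq\mathrm{const}\cdot|\lambda|^d\,,\qquad z\in\Omega\,.
\]
By Cauchy's estimate in $\lambda$, all weighted homogeneous parts of $J$ of weight greater than $d$ vanish.

\begin{prop}
If $\deg f\in\{3,4\}$ and $f'$ has a simple root, then the local integrals of the Hamiltonian (\ref{H3}) are exactly the polynomials in $H_1,H_2,H_3$. In particular, any three independent polynomial integrals include one of order at least six.
\end{prop}

\section{Conclusion}
The combination of Abel's theorem and Jacobi's method is limited neither to two degrees of freedom nor to integrals of order six. Residual divisors give canonical variables in every dimension. The new Hamiltonians are polynomial whenever the separated energies stay bounded as the residual points move over the whole curve.

The separated variables also show that the list of integrals is complete. A local integral can be continued across the degeneracy locus of the metric, and it is then constant on the complex Liouville tori. This replaces the solution of the Killing equations in each order.

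Two questions remain open. For $N>3$ our deformation contains terms linear in momenta, and we do not know whether a velocity-independent potential can be added to (\ref{T}). Our metrics are shown to be Riemannian only on open domains, and we do not know whether Abel's theorem yields Riemannian metrics with the same integrals on closed manifolds.

\begin{thebibliography}{99}

\bibitem{ab} N.H. Abel, \textit{M\'emoire sur une propri\'et\'e g\'en\'erale d'une classe tr\`es \'etendue de fonctions transcendantes}, \OE uvres compl\`etes, vol. 1, Christiania, 1881.

\bibitem{ggr} D. G\'omez-Ullate, A. Gonz\'alez-L\'opez, M.A. Rodr\'{\i}guez, \textit{Exact solutions of an elliptic Calogero--Sutherland model}, Phys. Lett. B 511 (2001), 112--118.

\bibitem{gr76} P. Griffiths, \textit{Variations on a theorem of Abel}, Invent. Math. 35 (1976), 321--390.

\bibitem{jac} C.G.J. Jacobi, \textit{Vorlesungen \"uber Dynamik}, Reimer, Berlin, 1866.

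\bibitem{kiy} K. Kiyohara, \textit{Two-dimensional geodesic flows having first integrals of higher degree}, Math. Ann. 320 (2001), 487--505.

\bibitem{km16} B. Kruglikov, V.S. Matveev, \textit{The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta}, Nonlinearity 29 (2016), arXiv:1510.01493.

\bibitem{kv02} V. Kuznetsov, P. Vanhaecke, \textit{B\"acklund transformations for finite-dimensional integrable systems: a geometric approach}, J. Geom. Phys. 44 (2002), 1--40.

\bibitem{muk} S. Mukai, \textit{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

\bibitem{pt21} E.O. Porubov, A.V. Tsiganov, \textit{On two-dimensional Hamiltonian systems with sixth-order integrals of motion}, arXiv:2110.12860.

\bibitem{st} V.V. Sokolov, A.V. Turbiner, \textit{Quasi-exact-solvability of the $A_2/G_2$ elliptic model: algebraic forms, $sl(3)/g^{(2)}$ hidden algebra, polynomial eigenfunctions}, arXiv:1409.7439.

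\bibitem{ts17} A.V. Tsiganov, \textit{New bi-Hamiltonian systems on the plane}, arXiv:1701.05716.

\bibitem{ts17d} A.V. Tsiganov, \textit{B\"acklund transformations and divisor doubling}, arXiv:1702.03642.

\bibitem{ts19} A.V. Tsiganov, \textit{Discretization and superintegrability all rolled into one}, arXiv:1902.03884.

\bibitem{ts22} A.V. Tsiganov, \textit{Equivalent integrable metrics on the sphere with quartic invariants}, SIGMA 18 (2022), 094.

\bibitem{wolf} T. Wolf, \textit{Structural equations for Killing tensors of arbitrary rank}, Comput. Phys. Commun. 115 (1998), 316--329.

\end{thebibliography}

\end{document}
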